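\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\G{\mathcal{G}}
\newcommand\CC{\mathcal{C}}
\newcommand\NN{\mathcal{N}}
\newcommand\MM{\mathcal{M}}
\newcommand\vv{\textsc{v}}
\newcommand\eps{\varepsilon}
\newcommand\wv{\widetilde v}
\DeclareMathOperator{\dist}{dist}

\title[Nodal NLS ground states on metric graphs]{A complete topological criterion for nodal NLS ground states on noncompact metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the noncompact graphs, with finitely or infinitely many edges, whose topology rules out nodal action ground states of the nonlinear Schr\"odinger equation. They are the graphs that have a half-line and do not have two disjoint dead ends. On every other graph both existence and nonexistence occur, according to the lengths of the edges. We answer the same question for ground states, and show that only finitely many graphs admit them for all lengths. For a fixed metric graph with finitely many edges, we then decide whether nodal ground states exist at large frequencies by an explicit criterion, independent of the nonlinearity power. The criterion leaves out a single borderline case, where we prove that the answer can depend on the power.
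\end{abstract}

\maketitle

\section{Introduction}

We study minimizers of the action, with and without change of sign, for the equation
\begin{equation}\label{NLS}
u''+|u|^{p-2}u=\lambda u,\qquad p>2,\quad\lambda>0,
\end{equation}
on a noncompact metric graph $\G$. The setting is that of De Coster, Dovetta, Galant, Serra and Troestler \cite{DDGST}. The graph is connected and locally finite, and the lengths of its edges have a positive infimum. It may have half-lines, infinitely many edges, or both. Dirichlet conditions are imposed on a set $Z$ of vertices of degree $1$, and Kirchhoff conditions at the other vertices. Loops count twice in the degree. Vertices of degree $2$ are suppressed, so that an infinite chain of them is a half-line.

Let $H^1_Z(\G)$ be the space of $H^1$ functions vanishing on $Z$. The action, the Nehari manifold and the nodal Nehari set are
\begin{gather*}
J_\lambda(u)=\tfrac12\|u'\|_2^2+\tfrac\lambda2\|u\|_2^2-\tfrac1p\|u\|_p^p,\\
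\NN_\lambda=\{u\in H^1_Z(\G)\setminus\{0\}\mid J_\lambda'(u)u=0\},\qquad
\MM_\lambda=\{u\in H^1_Z(\G)\mid u^\pm\in\NN_\lambda\},
\end{gather*}
where $u^+=\max(u,0)$ and $u^-=\min(u,0)$. A \emph{ground state} is a function achieving $c_\lambda=\inf_{\NN_\lambda}J_\lambda$, and a \emph{nodal ground state} is one achieving $m_\lambda=\inf_{\MM_\lambda}J_\lambda$. The value of $c_\lambda$ on $\R$ is denoted by $s_\lambda$.

Adami, Serra and Tilli \cite{AST1,AST2} discovered, for the problem with prescribed mass, that the topology of a graph can by itself prevent the existence of minimizers. Their condition was carried over to the action in \cite{DDGS}, and nodal ground states were treated in \cite{DDGST}. Let $F(\G)$ be the set of edges whose removal creates a component containing neither a vertex of $Z$ nor the end at infinity of a half-line. For graphs with a half-line, \cite[Theorem 1.6]{DDGST} excludes nodal ground states if $\#F(\G)\le1$. It also excludes ground states if $\#F(\G)=0$, except on $\R$ and on the \emph{towers of bubbles}, obtained from $\R$ by identifying finitely many pairs of opposite points.

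The bound $\#F(\G)\le1$ cannot be raised. However, it does not describe the whole obstruction: \cite[Remark 4.17]{DDGST} gives a graph with $\#F(\G)=2$ that never has nodal ground states. Our first aim is to find the exact condition.

\begin{definition}
A \emph{dead end} is a bounded connected component of $\G\setminus\{x_0\}$ that does not meet $Z$, where $x_0$ is an interior point of an edge. We say that it is cut off by that edge. We denote by $\tau(\G)$ the supremum of the cardinalities of families of pairwise disjoint dead ends.
\end{definition}

By a \emph{metric} on $\G$ we mean a choice of finite lengths, with positive infimum, for its bounded edges. The number $\tau(\G)$ does not depend on the metric.

\begin{theorem}\label{T1}
Let $\G$ be a noncompact graph, $p>2$ and $\lambda>0$.
\begin{itemize}
\item[(i)] If $\G$ has a half-line and $\tau(\G)\le1$, then for every metric $m_\lambda=c_\lambda+s_\lambda$, and $m_\lambda$ is not achieved.
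\item[(ii)] In every other case, $\G$ admits a nodal ground state for some metric.
\item[(iii)] There is always a metric for which $\G$ admits no nodal ground state.
\end{itemize}
\end{theorem}

Disjoint dead ends are cut off by distinct edges of $F(\G)$, so $\tau(\G)\le\#F(\G)$ and (i) contains the nodal part of \cite[Theorem 1.6]{DDGST}. A chain of circles joined by segments and attached to a line has $\tau=1$, while $\#F$ is as large as we wish. By (ii) no other topological obstruction exists, and by (iii) no topological condition is sufficient for existence. For ground states we have the following counterpart.

\begin{theorem}\label{T2}
Let $\G$ be a noncompact graph, $p>2$ and $\lambda>0$.
\begin{itemize}
\item[(i)] $\G$ admits a ground state for some metric if and only if it has no half-line, or $\tau(\G)\ge1$, or some metric turns it into $\R$ or a tower of bubbles.
\item[(ii)] There is a number $N(p)$ such that, if $\G$ has at least $N(p)$ edges (possibly infinitely many), then it admits no ground state for some metric.
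\end{itemize}
\end{theorem}

Thus, for each $p$, the graphs that have ground states for all lengths, such as those in \cite[Theorem 4.7]{DDGST}, are finite in number.

Our second aim is to treat a \emph{given} metric. Let $\G$ have finitely many edges. By \cite[Theorems 4.10 and 4.11]{DDGST} and scaling, nodal ground states do not exist for small $\lambda$, and they exist for large $\lambda$ if there are two vertices of degree $1$ outside $Z$. To deal with all graphs at large $\lambda$ we need to know where a peak can sit.

\begin{definition}
A \emph{tip} is a vertex of degree $1$ not in $Z$. A \emph{stemmed tower} of height $r$ is a subgraph obtained from $[-r,r]$ by identifying $t_i$ with $-t_i$, for some $0<t_1<\dots<t_j=r$, that meets the rest of $\G$ only at its \emph{base} $\pm r$, where exactly one more edge, the \emph{stem}, is attached. Its \emph{top} is the point $0$. A \emph{well} is a tip or a top. Its height $r(x)$ is $0$ for a tip and $r$ for a top.
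\end{definition}

For two distinct wells $x_1,x_2$ at distance $d$, set
\[
T(x_1,x_2)=\sum_\gamma\prod_{\vv\in\gamma}\frac2{\deg\vv},\qquad
\Theta(x_1,x_2)=\begin{cases}0&\text{if }d>2r(x_2),\\ 3\,T(x_1,x_2)&\text{if }d=2r(x_2),\\ +\infty&\text{if }d<2r(x_2).\end{cases}
\]
Here $\gamma$ runs over the shortest paths from $x_1$ to $x_2$, and $\vv$ over the vertices interior to $\gamma$. Let $\Theta(\G)$ be the minimum of $\Theta(x_1,x_2)$ over the pairs in which $x_1$ has the least height among all wells, with $\Theta(\G)=+\infty$ if there are fewer than two wells.

\begin{theorem}\label{T3}
Let $\G$ be a noncompact metric graph with finitely many edges and let $p>2$. If $\Theta(\G)<1$, nodal ground states exist for every large $\lambda$. If $\Theta(\G)>1$, they exist for no large $\lambda$.
\end{theorem}

For example, attach to a line a terminal edge of length $a$ and, at distance $D>0$ from it, a stem of length $b$ carrying a loop of length $2r$. With $Z=\emptyset$, nodal ground states exist for large $\lambda$ if and only if $a+b+D>r$. Applied to a graph with $\tau\ge2$ and no tips or loops, Theorems \ref{T1} and \ref{T3} also show that the set of frequencies with a nodal ground state can be nonempty and bounded.

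The value $\Theta(\G)=1$ requires both $d=2r(x_2)$ and $T=1/3$. It cannot occur unless some degree is divisible by $4$, since otherwise $T$ is twice a fraction with odd denominator. We do not decide this case in general, but we show that no criterion independent of $p$ can cover it.

\begin{theorem}\label{T4}
There is a metric graph with finitely many edges and $\Theta(\G)=1$ on which nodal ground states exist for every large $\lambda$ if $p$ is close to $2$, and for no large $\lambda$ if $p=4$.
\end{theorem}

Concentration of positive solutions at tips was studied in \cite{DGMP,KS}. For $p=4$, Berkolaiko, Marzuola and Pelinovsky \cite{BMP} computed the exponentially small corrections to the energy of positive states localized on one edge. They found that terminal edges, and then the shortest loops attached to a single edge, are the most favorable. Theorem \ref{T3} comes from comparing a gain of this kind with the repulsion between two peaks of opposite sign. As for the methods, counting preimages goes back to \cite{AST1}, and we combine it with the classical Modica--Mortola completion of the square. The use of a heavy compact core to repel minimizers appears in \cite{AST2}. The repulsion is bounded from below by an inequality in the spirit of the dual variational method.

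Section \ref{S2} contains the basic estimates. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S3}, Theorem \ref{T3} in Section \ref{S4} and Theorem \ref{T4} in Section \ref{S5}.

\medskip
\emph{Notation.} Multiplying all lengths by $\sqrt\lambda$ reduces the problem to $\lambda=1$. We assume this from now on and omit $\lambda$. We write $\|\cdot\|$ for the $H^1$ norm, $|X|$ for the measure of $X\subseteq\G$, $J(u;X)$ for the action computed on $X$, and $B(x,\rho)$ for open balls. Finally, $q=p-2$ and $\kappa=\frac12-\frac1p$.

\section{Preliminaries}\label{S2}

Let $\phi$ be the positive even soliton on $\R$. Put $A=\phi(0)$ and $g(t)=(t^2-\frac2pt^p)^{1/2}\le t$ for $t\in[0,A]$. Then $\phi'=-g(\phi)$ on $\R^+$ and $s=2\int_0^Ag$. We write $\phi^{-1}$ for the inverse of $\phi|_{\R^+}$. There is $K>0$ such that
\begin{equation}\label{sol}
\phi(t),\,-\phi'(t)=Ke^{-t}\bigl(1+O(e^{-qt})\bigr)\quad\text{as }t\to+\infty,\qquad\int_0^\infty\phi^{p-1}\cosh t\,dt=K.
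\end{equation}
The last identity follows from $\phi^{p-1}=\phi-\phi''$. For $v\ne0$ set
\[
E(v)=\max_{\theta>0}J(\theta v)=\kappa\bigl(\|v\|/\|v\|_p\bigr)^{2p/q}.
\]
On $\NN$ we have $E(v)=J(v)=\kappa\|v\|^2$ and $\|v\|_\infty\ge1$. Moreover $c=\inf E$, and $m\le E(v_1)+E(v_2)$ if $v_1,v_2\ge0$ and $v_1v_2=0$. We use the following known facts.

\begin{itemize}
\item[(P1)] Let $J^\infty$ be the infimum of $\liminf J(v_j)$ over the sequences in $\NN$ that converge weakly to $0$. A ground state exists if $c<J^\infty$, and a nodal ground state exists if $m<c+J^\infty$. With finitely many edges, $J^\infty=s$. See \cite[Theorem 1.3 and Proposition 4.5]{DDGST}.
\item[(P2)] If $\G$ has a half-line or arbitrarily long edges, then $c\le s$ and $m\le c+s$. As in \cite[Theorem 1.6]{DDGST}, one places a truncated soliton away from a compactly supported almost minimizer.
\item[(P3)] Ground states are critical points of $J$ and do not vanish outside $Z$ \cite{DDGST}. Nodal ground states are critical points too, by the deformation argument of \cite{BWW}, which needs no compactness (see also \cite[Theorem 1.4]{JO}).
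\item[(P4)] On $\R$, if $v\in\NN$ is nonnegative and $J(v)$ is close to $s$, then $\inf_y\|v-\phi(\cdot-y)\|^2\le C(J(v)-s)$. This is the usual consequence (cf.\ \cite{BE}) of the compactness of minimizing sequences up to translations and of $\ker J''(\phi)=\R\phi'$ \cite{W}.
\end{itemize}

If $u\in\MM$, then $u^+$ and $u^-$ both vanish somewhere outside $Z$, so $J(u^\pm)>c$ by (P3). Hence
\begin{equation}\label{parts}
u\in\MM,\quad J(u)\le c+s\quad\Longrightarrow\quad J(u^+)<s\ \text{ and }\ J(u^-)<s.
\end{equation}

For a nonnegative $v\in\NN$, let $\wv=Av/\|v\|_\infty$ and $n(t)=\#\wv^{-1}(t)$. The coarea formula gives
\begin{equation}\label{MM}
J(v)\ge J(\wv)=\frac12\int_\G\bigl(|\wv'|^2+g(\wv)^2\bigr)=\frac12\int_\G\bigl(|\wv'|-g(\wv)\bigr)^2+\int_0^An(t)g(t)\,dt.
\end{equation}
Likewise $J(\wv;X)\ge0$ for every $X$, and $J(\wv;X)\ge\int_{t_1}^{t_2}g$ if $X$ contains a path joining the values $t_1<t_2$. Since $v$ tends to $0$ at infinity, $n\ge1$ on $(0,A)$, and so $c\ge s/2$.

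Call $t\in(0,A)$ \emph{simple} if $\wv^{-1}(t)$ is a single point which is not a vertex. In this case $\{\wv>t\}$ is open, bounded and disjoint from $Z$, and that point is its boundary. Hence it is a dead end. With countably many exceptions, the other levels satisfy $n(t)\ge2$.

\begin{lemma}\label{dead}
There is $C=C(p)$ with the following property. Let $v\in\NN$ be nonnegative with $J(v)<s$, and let $y$ be a maximum point of $v$. Then there are a dead end $\Omega\ni y$, on which $v>0$, and a number $R>0$ such that
\begin{gather*}
s-J(v)\le Ce^{-2R},\qquad|\Omega|\le2R+C,\qquad B(y,R-C)\subseteq\Omega,\\
|B(y,\rho)|\le2\rho+C\quad\text{for }0<\rho\le R-C.
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{MM}, simple levels exist. Let $t_1$ be their supremum and pick a simple level $t_0\ge t_1/2$. Put $\Omega=\{\wv>t_0\}$, $R=\phi^{-1}(t_0)$, and $w=\phi^{-1}(\wv)$ on $\Omega$. By \eqref{MM},
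\[
s-J(v)+\frac12\int_\G\bigl(|\wv'|-g(\wv)\bigr)^2+\int_0^A(n-2)^+g\le\int_0^{t_1}g\le Ce^{-2R}.
\]
On $X=\{1<w<R\}$ we have $g(\wv)=|\phi'(w)|\ge e^{-w}/C$ and $|\wv'|=g(\wv)|w'|$. Therefore
\[
\int_Xe^{2(R-w)}(|w'|-1)^2\le C,\qquad\int_{1<\sigma<R}\bigl(n(\phi(\sigma))-2\bigr)^+d\sigma\le C.
\]
Since $1\le2|w'|+(|w'|-1)^2$, the coarea formula yields $\int_Xe^{-2(R-w)}\le C$. The Cauchy--Schwarz inequality then gives $\int_X\bigl||w'|-1\bigr|\le C$. Also $|\{w\le1\}|\le C$, because $\|\wv\|^2\le A^2s/\kappa$. Thus, for $\rho\le R$,
\[
|\{w<\rho\}|\le C+\int_{\{1<w<\rho\}}|w'|\le2\rho+C.
\]
If $1<\rho\le R$, a simple path from $y$ that leaves $\{w<\rho\}$ contains an arc in $X$ along which $w$ goes from $1$ to $\rho$. This arc has length at least $\rho-C$. Hence $B(y,\rho-C)\subseteq\{w<\rho\}$, and the lemma follows after enlarging $C$.
\end{proof}

\section{Proof of the topological results}\label{S3}

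We first construct metrics that put a large measure close to every vertex.

\begin{lemma}\label{cells}
Let $\eps\in(0,1)$, let $M\ge\eps^{-2}$ be an integer, and let $\G$ have at least $2M$ edges. One can select a set of bounded edges, called \emph{links}, which is infinite if $\G$ has infinitely many edges, and give the other bounded edges lengths at most $\eps$ with positive infimum, so that the following holds whatever lengths $\ge\eps$ the links have. There is a locally finite family of compact sets with disjoint interiors, called \emph{cells}, such that:
\begin{itemize}
\item[(a)] the cells cover $\G$, except for the points of links and half-lines at distance greater than $\eps/2$ from the endpoints;
\item[(b)] the endpoints of a link have degree at least $3$ and lie in different cells;
\item[(c)] $\|v\|_{L^\infty(\CC)}\le3\sqrt\eps\,\|v\|_{H^1(\CC)}$ if $\CC$ is a cell, or a cell deprived of the interior of one link or half-line.
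\end{itemize}
\end{lemma}

\begin{proof}
The vertices of degree at least $3$ span a connected subgraph $\G'$, and every edge has an endpoint in $\G'$. We split the vertices of $\G'$ among disjoint finite trees of diameter at most $4\eps$, each carrying at least $M+1$ ends of edges that are not in the tree. Note that a tree with $\nu$ vertices carries at least $3\nu-2(\nu-1)=\nu+2$ such ends.

If $\G$ has finitely many edges, take a spanning tree of $\G'$ and give its edges length $\eps/\nu$. It carries at least $\max(\nu+2,\,2M-\nu+1)\ge M+1$ ends.

Otherwise $\G'$ is infinite. Let $S$ be a maximal set of its vertices with mutual combinatorial distances at least $2M$. For every vertex of $\G'$ outside $S$, choose one edge leading to a vertex closer to $S$, and give it length $\eps/M$. These edges form trees rooted at the points of $S$, of depth less than $2M$. Each tree contains all the vertices at combinatorial distance less than $M$ from its root, so $\nu\ge M$.

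The links are the edges joining different trees. All remaining bounded edges get length $\eps$. A cell consists of a tree, the bounded edges incident to it that are not links, and the initial segments of length $\eps/2$ of the incident links and half-lines. Even without one such segment, a cell is connected, has intrinsic diameter at most $6\eps$, and has measure at least $M\eps/2\ge1/(2\eps)$. Hence $|v|\le\sqrt{2\eps}\,\|v\|_{L^2(\CC)}+\sqrt{6\eps}\,\|v'\|_{L^2(\CC)}$ on it, which gives (c).
\end{proof}

\begin{proposition}\label{none}
There is $N(p)$ such that every noncompact graph with at least $N(p)$ edges has a metric with neither ground states nor nodal ground states.
\end{proposition}

\begin{proof}
Apply Lemma \ref{cells} with a small $\eps=\eps(p)<1/18$, and let $N(p)=2\lceil\eps^{-2}\rceil$. If there are infinitely many links, give them unbounded lengths. Then (P2) applies in all cases.

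Let $v\in\NN$ be nonnegative with $J(v)\le s$. By (c), $\wv\le C\sqrt\eps$ on the cells. So, for $\eps$ small, $\wv<A$ and $g(\wv)^2\ge\wv^2/2$ there. The maximum of $\wv$ is therefore attained on a link or half-line $e$. Let $\beta_i$ be the values of $\wv$ at the endpoints of $e$ (one or two), and let $\CC_i$ be their cells. By \eqref{MM} and (c),
\[
J(v)\ge J(\wv;e)+\sum_iJ(\wv;\CC_i\setminus e)\ge s-\sum_i\frac{\beta_i^2}2+\sum_i\frac{\beta_i^2}{36\eps}.
\]
Thus $J(v)=s$ and $\beta_i=0$. It follows that $c=s$, and by (P3) there is no ground state. By (P2) and \eqref{parts}, there is no nodal ground state either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
{\em Proof of (i).} Suppose that $u\in\MM$ satisfies $J(u)\le c+s$. By \eqref{parts} and Lemma \ref{dead}, $u$ is positive on one dead end and negative on another, so $\tau(\G)\ge2$. Hence $J>c+s$ on $\MM$, and (P2) concludes.

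\smallskip
{\em Proof of (ii).} If $\G$ has finitely many edges, give all the bounded ones length $\eps$. Otherwise use Lemma \ref{cells} with links of length $\eps$. Then stretch two bounded edges $e_1,e_2$, chosen below, to length $1/\eps$. We claim that, for $\eps$ small,
\begin{equation}\label{Jinf}
J^\infty\ge s-C\eps,\qquad\text{and}\qquad J^\infty\ge3s\ \text{ if $\G$ has no half-line}.
\end{equation}
Indeed, let $v_j\in\NN$ converge weakly to $0$, with $J(v_j)\le3s$. We may assume $v_j\ge0$. The stretching affects only finitely many cells, and $v_j\to0$ uniformly on compact sets. Hence, for $j$ large, $\wv_j\le C\sqrt\eps$ at all vertices and on all bounded edges. The maximum of $\wv_j$ must then lie on a half-line, and \eqref{MM} gives $J(v_j)\ge s-C\eps$. This proves \eqref{Jinf}.

If $\G$ has no half-line, take any two edges and put a truncated soliton on each. This gives $m\le2s+o(1)<J^\infty$ as $\eps\to0$, and (P1) applies.

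If $\tau(\G)\ge2$, let $e_1,e_2$ cut off two disjoint dead ends. These edges are distinct. They are also bounded, since a dead end cut off by a half-line meets every other dead end. Let $D_i$ be the bounded component left when the interior of $e_i$ is removed. Then $D_1$ and $D_2$ are disjoint, they contain neither $e_1$ nor $e_2$, and $|D_i|=O(\eps)$. Let $u_i$ equal $A$ on $D_i$, a truncated half-soliton on $e_i$, and $0$ elsewhere. Then $E(u_i)\to s/2$, so
\[
m\le s+o(1)<\tfrac32s-C\eps\le c+J^\infty,
\]
and (P1) applies again.

\smallskip
{\em Proof of (iii).} For infinitely many edges this is Proposition \ref{none}. For finitely many edges it suffices to make them short: by \cite[Theorem 4.10]{DDGST}, a nodal ground state can exist only if the set of bounded edges has diameter at least $C(p)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (ii) is contained in Proposition \ref{none}. For the ``if'' part of (i), repeat the construction above with one edge $e_1$, which needs no stretching if it is a half-line. It gives $c\le s+o(1)$ if there is no half-line, and $c\le s/2+o(1)$ if $\tau(\G)\ge1$. In both cases $c<J^\infty$ by \eqref{Jinf}. On $\R$ and on towers of bubbles, $\phi$ is a ground state by Lemma \ref{dead}.

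Conversely, let $\G$ have a half-line, $\tau(\G)=0$, and a ground state $v\ge0$. There are no simple levels and $J(v)\le s$. So \eqref{MM} forces $v=\wv$, $|v'|=g(v)$ and $n=2$ almost everywhere. Suppose that $\G$ has infinitely many edges. Then at some vertex of degree at least $3$ the value $t>0$ of $v$ is smaller than its value at the origin of the half-line. All outgoing derivatives at this vertex equal $\pm g(t)$, so by the Kirchhoff condition at least two are positive. Counting also the half-line, the levels slightly above $t$ have three preimages, a contradiction. Hence $\G$ has finitely many edges. Then $\tau(\G)=0$ means $F(\G)=\emptyset$, and \cite[Theorem 1.6]{DDGST} concludes.
\end{proof}

\section{Large frequencies on graphs with finitely many edges}\label{S4}

In this section $\G$ has finitely many edges, and $\G_L$ is $\G$ with all lengths multiplied by $L=\sqrt\lambda$. Distinct wells lie in disjoint dead ends, so by Theorem \ref{T1}(i) we may assume $\tau(\G)\ge2$. Limits are taken along sequences $L\to\infty$, and constants may depend on $\G$ and $p$. The numbers $d$ and $r$ refer to $\G$, while $\dist$ is the distance in $\G_L$. We put $\phi_y=\phi(\dist(\cdot,y))$. The number of points of a sphere in $\G_L$ is bounded independently of its center, its radius and $L$.

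\subsection{Single peaks}
In the next three lemmas $v$ is a nonnegative function in $\NN(\G_L)$ and $y$ is a maximum point of $v$.

\begin{lemma}\label{profile}
Let $\delta\ge0$ tend to $0$.
\begin{itemize}
\item[(a)] If $J(v)\le s+\delta$ and the distance $\ell$ from $y$ to the vertices tends to infinity, then $\|v-\phi_y\|\le C(\delta+e^{-\ell/2})^{1/8}$.
\item[(b)] If $J(v)\le s/2+\delta$, then $\|v-\phi_x\|\le C(\delta+e^{-\ell/2})^{1/8}$ for some tip $x$, where $\ell$ is the length of its edge in $\G_L$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a), let $W_t=[-t,t]$ be centered at $y$ and put $\omega(t)=\wv(t)^2+\wv(-t)^2$. In case (b), the dead end of Lemma \ref{dead} has bounded measure, so $y$ is at bounded distance from a tip $x$. We then let $W_t=[0,t]$ start at $x$, consider only those $t$ for which $y\in W_t$, and put $\omega(t)=\wv(t)^2$. In both cases \eqref{MM} gives
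\[
J(\wv;\G_L\setminus W_t)\le\delta+\omega(t)/2.
\]
Since $\wv$ is bounded in $L^2$, we can make $\omega(t_0)$ as small as we wish with $t_0$ bounded. Every point outside $W_{t_0}$ is joined, outside $W_{t_0}$, to its boundary. Hence $\wv$ is uniformly small there, and $g(\wv)^2\ge\wv^2/2$. So $Q(t)=\|\wv\|^2_{H^1(\G_L\setminus W_t)}$ satisfies
\[
Q\le4\delta+2\omega\le4\delta-2Q'\quad\text{on }(t_0,\ell).
\]
This yields $Q(\ell-1)\le C\mu$, where $\mu=\delta+e^{-\ell/2}$.

Cut off $v$ on $W_\ell\setminus W_{\ell-1}$, reflect it evenly in case (b), and project it on $\NN(\R)$. The result has action at most $s+C\mu^{1/2}$. By (P4) it is within $C\mu^{1/4}$ of a translate of $\phi$. As $\phi''(0)<0$, the center of this translate is within $C\mu^{1/8}$ of $y$, and in case (b) also of its reflection $-y$. The estimates follow.
\end{proof}

\begin{lemma}\label{locate}
If $J(v)<s$ and $v$ vanishes at all tips, then along a subsequence $\dist(y,x)=o(L)$ for the top $x$ of a stemmed tower.
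\end{lemma}

\begin{proof}
Take $\Omega$ and $R$ from Lemma \ref{dead}, and let $\ell_0$ be the least length of an edge of $\G$. Suppose that $y$ is inside a half-line, at distance $D$ from its vertex. Then $\Omega$ contains all the bounded edges, so $2R+C\ge|\Omega|\ge L\ell_0+D+R-C$. For $L$ large, $\rho=D+L\ell_0/2$ is thus at most $R-C$. But the vertex has degree at least $3$, so $|B(y,\rho)|\ge2\rho+L\ell_0/2$, a contradiction.

Hence $y$ lies on a bounded edge. Scale back to $\G$ and pass to a subsequence along which $y\to x$, $R/L\to r\in[0,\infty]$, the dead ends are cut off by the same edge $e$, and they converge to a closed set $\Omega_\infty$. This set contains no vertex of degree $1$, so it contains a whole edge. Moreover
\[
B(x,r)\subseteq\Omega_\infty,\qquad0<|\Omega_\infty|\le2r,\qquad|B(x,\rho)|\le2\rho\quad\text{for }\rho<r.
\]
In particular $x$ is interior to an edge.

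Let two points leave $x$ in opposite directions at unit speed, and suppose that one of them reaches a vertex at a time $\rho<r$. At most two directions can leave $\overline B(x,\rho)$. Hence both points are at that vertex, and its degree is $3$ or $4$. If it is $3$, then $x$ is the top of a stemmed tower. If it is $4$, let the points go on along the two new directions and repeat. They cannot meet inside an edge, since $\G$ is noncompact.

Assume that degree $3$ is not met before time $r$. If $r=\infty$, the points end up on two half-lines. This is impossible, because $\Omega_\infty=\G$ forces $e$ to be the only half-line. If $r<\infty$, then $|B(x,r)|=2r$, so $\overline B(x,r)=\Omega_\infty$. This set has a single boundary point, and both moving points reach it at time $r$. As two directions of $\Omega_\infty$ arrive there, it is the endpoint of $e$ on the side of the dead ends, and only $e$ leaves $\Omega_\infty$. So it has degree $3$, and $x$ is again a top.
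\end{proof}

We shall use the function $k(z)=K\exp(-\phi^{-1}(z))$, with $k(0)=0$. It is of class $C^1$ on $[0,A)$ and, by \eqref{sol},
\begin{equation}\label{k}
k(z)=z\bigl(1+O(z^q)\bigr),\qquad k'(z)=k(z)/g(z)=1+O(z^q)\qquad\text{as }z\to0.
\end{equation}

\begin{lemma}\label{tower}
Let $x$ be the top of a stemmed tower of height $r$. Put $R=Lr$ and $\eps=Ke^{-R}$. Let $2\ell$ and $\ell'$ be the lengths in $\G_L$ of the loop containing $x$ and of the stem.
\begin{itemize}
\item[(a)] There is $V$, supported in the tower and its stem, with $0\le V\le Ce^{-\dist(\cdot,x)}$, $\|V-\phi_x\|=O(\eps)$ and
\[
E(V)\le s-\eps^2\bigl(\tfrac23-O(e^{-qR}+e^{-2R}+e^{-2\ell'})\bigr).
\]
\item[(b)] There is $\alpha=\alpha(p)>0$ such that, if $J(v)\le s$ and $\eta=\dist(y,x)=o(L)$, then
\[
J(v)\ge s+\eps^2\Bigl(\bigl(\tfrac43-O(e^{-\alpha\ell})\bigr)\cosh^2\eta-2\Bigr).
\]
In particular, $\eta$ is bounded and $J(v)\ge s-\eps^2(\frac23+O(e^{-\alpha\ell}))$.
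\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\rho=\dist(\cdot,x)$ and $\psi(\rho)=\frac13\phi(R)e^{\rho-R}$. Take $V=\phi(\rho)+\psi(\rho)$ on the tower. On the stem take $V=\frac43\phi(R)e^{R-\rho}$, cut off on the last unit of length. Put $P=s/\kappa$ and $X=\int_0^R\phi^{p-1}\psi=O(\eps^2)$. We have $\int_0^R(\phi'\psi'+\phi\psi)=X+\phi'(R)\psi(R)$. Hence, up to errors of the stated size,
\[
\|V\|^2=P+4X+2\bigl(-1-\tfrac23+\tfrac19\bigr)\eps^2+\tfrac{16}9\eps^2=P+4X-\tfrac43\eps^2.
\]
By convexity, $\|V\|_p^p\ge P+2pX-O(\eps^p)$. When these are inserted in the formula for $E$, the terms in $X$ cancel to first order and the claim follows.

(b) Here $o(1)$ stands for $O(e^{-\alpha\ell})$, with $\alpha>0$ depending only on $p$. By Lemma \ref{profile}(a), $\|\wv-\phi_y\|_\infty=o(1)$. The tower is the union of two paths from $y$ to the base, of lengths $R_\pm=R\pm\eta$, which share finitely many points. Let $z_\pm(t)$ be $\wv$ along these paths, and let $\beta$ be its value at the base. The rest of the graph contributes at least $\int_0^\beta g$ to $J(\wv)$. Completing the square on each path, we get
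\[
J(v)\ge s-\frac{\beta^2}2+\sum_\pm\frac12\int_0^{R_\pm}\bigl(z_\pm'+g(z_\pm)\bigr)^2dt.
\]
For $t\ge1$ we have $(e^tk(z_\pm))'=e^tk'(z_\pm)(z_\pm'+g(z_\pm))$. Moreover $e\,k(z_\pm(1))=K+o(1)$ and $z_\pm(t)\le\phi(t)+o(1)$. By \eqref{k}, it follows that $k(\beta)=(1+o(1))\beta$ and $\int_1^{R_\pm}e^{2t}k'(z_\pm)^2dt=(\frac12+o(1))e^{2R_\pm}$. The Cauchy--Schwarz inequality now gives
\[
\frac12\int_1^{R_\pm}\bigl(z_\pm'+g(z_\pm)\bigr)^2dt\ge(\beta-\eps e^{\mp\eta})^2-o(1)(\beta^2+\eps^2\cosh^2\eta).
\]
Therefore
\[
J(v)-s\ge\bigl(\tfrac32-o(1)\bigr)\beta^2-4\beta\eps\cosh\eta+\eps^2\bigl((4-o(1))\cosh^2\eta-2\bigr),
\]
and we conclude by minimizing in $\beta$.
\end{proof}

\subsection{Interaction of two peaks}
Let $\Gamma\ge0$ be the Green function of $-d^2/dx^2+1$ on $\G_L$. For $L$ large it is given by the absolutely convergent series
\begin{equation}\label{walks}
\Gamma(x,x')=\frac12\sum_\gamma a(\gamma)e^{-|\gamma|},
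\end{equation}
see \cite[Proposition 3.3]{KPS} (loops may be split by an auxiliary vertex). The sum runs over the walks from $x$ to $x'$ that turn back only at vertices. The weight $a(\gamma)$ is the product of a factor $2/\deg\vv$ for each crossing of a vertex $\vv$ and a factor $2/\deg\vv-1$ for each reflection, the latter being replaced by $-1$ if $\vv\in Z$. At most $C^{j+1}$ walks traverse $j$ full edges, so
\begin{equation}\label{G1}
\Gamma(x,x')\le Ce^{-\dist(x,x')}.
\end{equation}

Let $x_1\ne x_2$ be wells at distance $d$ in $\G$, and let $T=T(x_1,x_2)$. Let $\sigma_i$ be the coordinate with origin $x_i$ on the edge of $x_i$. Put $\nu_i=2$ for a tip and $\nu_i=1$ for a top. For $\sigma_1,\sigma_2$ bounded,
\begin{equation}\label{G2}
\Gamma(\sigma_1,\sigma_2)=\bigl(\tfrac12+o(1)\bigr)\nu_1\nu_2\,Te^{-Ld}\cosh\sigma_1\cosh\sigma_2.
\end{equation}
Indeed, only the walks that reduce to shortest paths for $\sigma_1=\sigma_2=0$ matter, the others being longer by a fixed multiple of $L$. At a top, half of the weight $T$ leaves in each direction. At a tip, each path occurs both with and without a reflection.

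\begin{proof}[Proof of Theorem \ref{T3}]
If there are two tips, then $\Theta(\G)=0$. Two truncated half-solitons give $m\le s+o(1)<c+s$, and (P1) applies. We therefore assume that there is at most one tip. If there is one, a truncated half-soliton shows that $c\to s/2$.

\smallskip
{\em Part 1: nonexistence.} Suppose that $\G_L$ has a nodal ground state $u$ along a sequence $L\to\infty$. We prove that $\Theta(\G)\le1$. Put $u_1=u^+$ and $u_2=-u^-$. By (P2) and \eqref{parts}, $J(u)\le c+s$ and $J(u_i)<s$.

If there is a tip $x_1$, we may assume $u_2(x_1)=0$. By Lemmas \ref{locate} and \ref{tower}(b), a maximum point of $u_2$ stays at bounded distance from a top $x_2$, and $J(u_2)\to s$. Then $J(u_1)\to s/2$, and Lemma \ref{profile}(b) applies to $u_1$.

If there is no tip, both $u_1$ and $u_2$ have maximum points at bounded distance from tops $x_1$ and $x_2$, say with $r(x_1)\le r(x_2)$. A dead end that meets a stemmed tower contains it, so $x_1\ne x_2$ by Lemma \ref{dead}. If $r_*$ is the least height of a well, Lemma \ref{tower} gives
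\[
2s-Ce^{-2Lr(x_1)}\le J(u)\le c+s\le2s-\bigl(\tfrac23-o(1)\bigr)K^2e^{-2Lr_*}.
\]
Hence in both cases $x_1$ has the least height. With $\eps=Ke^{-Lr(x_2)}$, we also have $J(u_1)\le c+s-J(u_2)\le c+O(\eps^2)$.

Let $f_i=u_i^{p-1}$, $U_i=\int\Gamma(\cdot,x')f_i(x')\,dx'$ and $P_i=\|u_i\|_p^p$, and set $I=\int f_1U_2=\int f_2U_1\ge0$. Since $u$ is a solution, $u=U_1-U_2$. Consequently
\[
\|U_i\|^2=\int f_iU_i=P_i+I,\qquad\|U_i-u_i\|^2=I.
\]
H\"older's inequality gives $P_i+I\le P_i^{(p-1)/p}\|U_i\|_p$, that is,
\[
E(U_i)\le J(u_i)(1+I/P_i)^{-p/q}.
\]
As $E(U_1)\ge c$, we obtain first $I=O(\eps^2)$, and then $E(U_i)\le J(u_i)-I/2+O(\eps^4)$. Adding these two inequalities yields
\[
c+E(U_2)+I\le c+s+O(\eps^4).
\]
Now $\|U_2-u_2\|_\infty\to0$, so by Lemma \ref{profile}(a) the maximum points of $U_2$ stay at bounded distance from $x_2$. Also $E(U_2)<s$. Lemma \ref{tower}(b), applied to the multiple of $U_2$ that lies in $\NN$, gives
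\begin{equation}\label{Iup}
I\le\bigl(\tfrac23+O(e^{-\alpha\ell})+O(\eps^2)\bigr)\eps^2.
\end{equation}
On the other hand, restrict the integral $I=\iint f_1\Gamma f_2$ to large bounded neighborhoods of $x_1$ and $x_2$. Use \eqref{G2}, Lemma \ref{profile} and \eqref{sol}, noting that $\int_\R\phi^{p-1}(\sigma-\eta)\cosh\sigma\,d\sigma=2K\cosh\eta\ge2K$. This gives
\[
I\ge\bigl(2K^2T-o(1)\bigr)e^{-Ld}.
\]
Together with \eqref{Iup} we get $3Te^{-Ld}\le(1+o(1))e^{-2Lr(x_2)}$, which means $\Theta(x_1,x_2)\le1$.

\smallskip
{\em Part 2: existence.} Let $\Theta(\G)<1$. By (P1) it suffices to prove that $m<c+s$ along a subsequence of any sequence $L\to\infty$. There is at least one top, so $c<s$ by Lemma \ref{tower}(a), and there is a ground state $U\ge0$.

Along a subsequence, $\|U-\phi_{x_1}\|\to0$ for a well $x_1$ of least height. If there is a tip, this is Lemma \ref{profile}(b). Otherwise Lemma \ref{locate} provides a top $x_1$. Comparing Lemma \ref{tower}(b) at $x_1$ with Lemma \ref{tower}(a) at a lowest top shows that $r(x_1)=r_*$ and $\eta\to0$, and Lemma \ref{profile}(a) applies.

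There is a top $x_2\ne x_1$ with $\Theta(x_1,x_2)<1$. This is the assumption if $x_1$ is the only lowest well. If it is not, any other lowest well $x_2$ satisfies $d>2r(x_2)$. Let $V$ be the function of Lemma \ref{tower}(a) for $x_2$.

We claim that, with $D=\dist(\cdot,x_1)$,
\begin{equation}\label{decay}
U\le Ce^{-D}.
\end{equation}
Fix $a\in(\frac1{p-1},1)$. The number $M=\sup e^{aD}U$ is finite, since on half-lines $U$ is part of a soliton. Given $\delta>0$, for $L$ large we have $U^q\le\delta$ outside a ball of fixed radius about $x_1$. From $U=\int\Gamma U^{p-1}$ and \eqref{G1} we get $M\le C_\delta+C\delta M$, so $M$ is bounded. Since $a(p-1)>1$, a second use of the same identity gives \eqref{decay}.

By \eqref{G1} and \eqref{decay},
\[
e^{Ld}\,U^{p-1}(x)\Gamma(x,x')V^{p-1}(x')\le Ce^{-q\dist(x,x_1)-q\dist(x',x_2)}.
\]
Dominated convergence, \eqref{G2} and \eqref{sol} then give $\int UV^{p-1}=(2K^2T+o(1))e^{-Ld}$. Also, $\int U^{p-1}V=O(e^{-Ld})$ by \eqref{decay}.

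Let $\zeta=\theta_1U-\theta_2V$ with $\theta_i\in[\frac12,2]$. The function $\min(\theta_1U,\theta_2V)$ tends to $0$ in $H^1$, uniformly in $\theta_1,\theta_2$. Hence
\begin{equation}\label{Mir}
J'(\zeta)\zeta^+=(\theta_1^2-\theta_1^p)\|U\|^2+o(1),\qquad J'(\zeta)\zeta^-=(\theta_2^2-\theta_2^p)\|V\|^2+o(1).
\end{equation}
By the Poincar\'e--Miranda theorem, $\zeta\in\MM$ for some $\theta_1,\theta_2\to1$. For $t_1,t_2\ge0$ we have $|t_1-t_2|^p\ge t_1^p+t_2^p-pt_1^{p-1}t_2-pt_1t_2^{p-1}$. Moreover, the $H^1$ scalar product of $U$ and $V$ equals $\int U^{p-1}V$. Therefore
\begin{equation}\label{mup}
m\le J(\zeta)\le c+E(V)+(\theta_1^{p-1}-\theta_1)\theta_2\int U^{p-1}V+\theta_1\theta_2^{p-1}\int UV^{p-1}.
\end{equation}
The right-hand side is at most
\[
c+s-\tfrac23K^2\bigl((1-o(1))e^{-2Lr(x_2)}-(3T+o(1))e^{-Ld}\bigr),
\]
which is less than $c+s$ because $\Theta(x_1,x_2)<1$.
\end{proof}

\section{The borderline case}\label{S5}

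Let $b\in(0,\frac12)$ and $Z=\emptyset$. At a vertex $\vv$ attach six half-lines, a terminal edge of length $1$ with tip $x_1$, and a stem of length $b$ carrying a loop of length $2(1+b)$ with top $x_2$. Then $d=2(1+b)=2r(x_2)$ and $T=2\cdot\frac28\cdot\frac23=\frac13$, so $\Theta(\G)=1$. We keep the notation of Section \ref{S4}, with $R=(1+b)L$ and $\eps=Ke^{-R}$.

\begin{proof}[Proof of Theorem \ref{T4}]
{\em Step 1: nonexistence for $p=4$ and $b$ small.} Suppose that nodal ground states exist along a sequence $L\to\infty$, and follow Part 1 above. We have $J(u_1)\le c+O(\eps^2)\le s/2+O(e^{-2L})$. By Lemma \ref{profile}, $u_1$ is within $O(e^{-L/16})$ of $\phi_{x_1}$, and $u_2$ is within $O(e^{-L/16})$ of a soliton centered at bounded distance from $x_2$. Thus
\[
\nu_i\int_{|\sigma|\le L/32}f_i\cosh\sigma\,d\sigma\ge2K-O(e^{-L/32}).
\]
In \eqref{walks}, each additional round trip along the stem multiplies the contribution of a walk by $(-\frac13)(-\frac34)e^{-2bL}$. For $|\sigma_i|\le L/32$, every other detour adds at least $L$ to the length. Hence
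\[
I\ge\tfrac23\eps^2\bigl(1+\tfrac14e^{-2bL}-O(e^{-L/32})\bigr).
\]
This contradicts \eqref{Iup} if $2b<\min(\alpha(4),1/32)$. We fix such a $b$.

\smallskip
{\em Step 2: the ground state on the loop, for $0<q<b$.} Let $U$ and $V$ be as in Part 2 above, and let $\beta=U(\vv)=O(e^{-L})$. On each edge, $|U'|^2-U^2+\frac2pU^p$ equals a constant $h$. At a vertex, the positivity of $U$ bounds the outgoing derivatives from below by $-CU$, and the Kirchhoff condition then gives $|U'|\le CU$. Evaluating $h$ at a minimum point on the edge, we get $|h|\le C(\min U)^2$ on the stem and on the loop. On both of these edges $\min U\le Ce^{-R}$, by \eqref{decay}.

On these two edges, $Y=k(U)$ solves $Y''=Y+hk''(U)$, where $k''=k(1-g')/g^2=O(U^{q-1})$. Thus $Y''=(1+O(e^{-qR}))Y$, and $Y$ satisfies the Kirchhoff condition at the base. By the maximum principle, $Y$ lies below the solution of $\overline Y''=\mu^2\overline Y$ with $\overline Y(\vv)=k(\beta)$, for a suitable $\mu=1-O(e^{-qR})$. With $\rho=\dist(\cdot,x_2)$, this solution is $B\cosh\mu\rho$ on the loop and
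\[
B\bigl(\cosh\mu R\,\cosh\mu(\rho-R)+2\sinh\mu R\,\sinh\mu(\rho-R)\bigr)
\]
on the stem, for a constant $B$. Since $Le^{-qR}+e^{-2bL}=o(e^{-qL})$, we obtain
\begin{equation}\label{loop}
U\le\bigl(\tfrac43+o(e^{-qL})\bigr)k(\beta)e^{-R-bL}\cosh\rho\quad\text{on the loop}.
\end{equation}
In particular $U\le C\beta e^{-bL}$ at the base, so $h=O(\beta^2e^{-2bL})$ on the stem.

\smallskip
{\em Step 3: the value at $\vv$.} Outside the terminal edge $U$ is small, so $U\le\beta$ there by the maximum principle. Its outgoing derivative at $\vv$ is therefore $-g(\beta)$ on each half-line and $-(1+O(e^{-2bL}))g(\beta)$ on the stem. By the Kirchhoff condition, on the terminal edge
\[
h=\bigl(48+O(e^{-2bL})\bigr)g(\beta)^2>0.
\]
Hence $U$ decreases along this edge, starting from the tip, and reaches the value $A$ at distance $O(\beta)$. From there on, $w=\phi^{-1}(U)$ satisfies $w'=(1+h/\phi'(w)^2)^{1/2}$. With $W=\phi^{-1}(\beta)$, this gives
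\[
W-L=\int_0^W\Bigl(1-\bigl(1+h/\phi'(W-\sigma)^2\bigr)^{-1/2}\Bigr)d\sigma-O(\beta).
\]
For $t\in[\beta,A)$ we have $g'(t)=(1-t^q)(1-\frac2pt^q)^{-1/2}\le1-\beta^q/2$. Since $(\log|\phi'|)'=-g'(\phi)$, it follows that $g(\beta)/|\phi'(W-\sigma)|\ge e^{-(1-\beta^q/2)\sigma}$. Using $\int_0^\infty(1-(1+48e^{-2\sigma})^{-1/2})\,d\sigma=\log4$, we deduce
\[
W-L\ge\frac{\log4}{1-\beta^q/2}-O(e^{-2bL}).
\]
As $k(\beta)=Ke^{-W}$, there is $c_0>0$ such that
\begin{equation}\label{kb}
k(\beta)\le\tfrac14Ke^{-L}(1-c_0e^{-qL}).
\end{equation}
Indeed, this follows from the previous inequality if $\beta\ge Ke^{-L}/8$, and from \eqref{k} otherwise.

\smallskip
{\em Step 4: existence for $2<p<2+b$.} On the support of $V$, \eqref{decay} reads $U\le Ce^{\rho-2R}$. We have $V^{p-1}\le\phi^{p-1}(\rho)+Ce^{(1-q)\rho-2R}$ on the loop and $V^{p-1}\le Ce^{-(1+q)\rho}$ on the stem. With \eqref{loop}, \eqref{kb} and \eqref{sol}, this yields
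\[
\int UV^{p-1}\le\int_{\text{loop}}U\phi^{p-1}(\rho)+O(e^{-pR})\le\tfrac23\eps^2\bigl(1-c_0e^{-qL}+o(e^{-qL})\bigr).
\]
By Lemma \ref{tower}(a), $E(V)\le s-\frac23\eps^2(1-o(e^{-qL}))$. Finally, the $H^1$ norm of $U$ on the support of $V$ is $O(e^{-L})$, and so is that of $V$ on the set $\{\theta_2V\le\theta_1U\}\subseteq\{\rho\ge L-C\}$. Hence the errors in \eqref{Mir} are $O(e^{-L})$, and $\theta_i=1+O(e^{-L})$. Now \eqref{mup} gives
\[
m\le c+s-\bigl(\tfrac23c_0-o(1)\bigr)\eps^2e^{-qL}<c+s
\]
for $L$ large, and (P1) concludes the proof.
\end{proof}

\end{document}
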